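\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Log-concavity at fixed size]{Cell transfer and log-concavity \\
for Young diagrams of fixed size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every row length of a Plancherel random partition of $n$
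has a log-concave distribution.  This settles the Plancherel case of a
problem raised by Baslingker, Krishnapur and Madiman.  It was known for
the first row, by Li's recent proof of Chen's conjecture, and for the
other rows after Poissonization.  We prove more generally that the rows
and columns of the Robinson--Schensted shape of a random word of fixed
length are log-concave, for an arbitrary distribution of the letters.
The proof applies the cell transfer injection of Lam and Pylyavskyy to
one shape and a translate of another, and needs no product formula.  It
also gives log-concavity for the rows of a random linear extension of a
skew shape in any periodic poset, and for the even-numbered rows and the
halved rows of the shape of a random involution.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article concerns the row lengths of random Young diagrams whose
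number of boxes is prescribed.  It extends both the recent solution of
Chen's conjecture on longest increasing subsequences~\cite{Li} and a
log-concavity theorem for diagrams of Poisson size~\cite{BKM}.

\medskip
Let $f^\lambda$ be the number of standard Young tableaux of shape
$\lambda$.  The {\it Plancherel measure} gives a partition $\lambda$ of
$n$ the probability $(f^\lambda)^2/n!$.  It is the law of the
Robinson--Schensted (RS) shape of a uniform permutation, and $\lambda_1$
is the length of a longest increasing subsequence.  We start from two
known properties.
\begin{itemize}
\item[(A)] If $n$ is fixed, then $\lambda_1$ is log-concave.  This was
conjectured by Chen~\cite{Che}, proved for very large $n$ by
Xia~\cite{Xia}, and proved for all $n$ by Li~\cite{Li}.
\item[(B)] If $n$ is a Poisson random variable, then every $\lambda_r$
is log-concave (Baslingker, Krishnapur and Madiman~\cite{BKM}).
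\end{itemize}

Property (B) is established in~\cite{BKM} for suitable mixtures of the
weights $(f^\lambda)^\beta$, for every $\beta>0$.  Analogues are given
there for Schur measures and for the Charlier ensemble, which describes
uniform words of Poisson length.  The authors suggest, after their
Theorem~1, that for the weights $(f^\lambda)^\beta$ every row may remain
log-concave when $n$ is fixed.  Their method does not reach this, since it
takes rounded midpoints of two diagrams and rounding changes the number
of boxes.  Our main result settles the Plancherel case $\beta=2$, together
with the corresponding problem for words.  Call a random variable $N$
with values in $\{0,1,2,\ldots\}$ {\it ultra log-concave} if
$n!\,\Prob(N=n)$ is log-concave.  Constants, binomial variables and
Poisson variables are examples.

\begin{theorem}\label{thm:main}
Let $w_1,w_2,\ldots$ be independent real random variables with a common
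distribution, and let $N$ be ultra log-concave and independent of them.
Let $\lambda$ be the RS shape of the word $w_1w_2\cdots w_N$.
\begin{enumerate}
\item The length of each row and of each column of $\lambda$ is
log-concave.
\item Suppose that the letters take at most $d$ values, or that $N\leq
d$.  Then $\lambda_r+d-r$ is ultra log-concave for $1\leq r\leq d$.
\end{enumerate}
\end{theorem}

Letters with no atoms give the Plancherel measure, so both (A) and (B)
are special cases.  The following table compares the results for
permutations and words.
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline Paper & \cite{BKM} & \cite{Li} & This \\
\hline Length & Poisson & fixed & fixed, or ultra log-concave \\
\hline Rows & all & first & all \\
\hline Objects & permutations, words & permutations & permutations, words \\
\hline
\end{tabular}
\end{center}

\medskip
Our main tool is the {\it cell transfer} injection of Lam and
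Pylyavskyy~\cite{LP1,LP2}.  It compares products of $P$-partition
generating functions by exchanging two fillings on as few cells as
possible.  As in~\cite{LP2}, we use it for linear extensions as well as
for $P$-partitions.  Applied to one shape and a translate of another, it
shows that the natural rates for adding and removing a box are monotone.
We then prove a criterion (Theorem~\ref{thm:crit}): monotone rates whose
totals depend only on the size force every row to be log-concave, even
when the size is fixed.

The criterion is proved by coupling two reversible Markov chains, a
technique which goes back to Holley~\cite{Hol}.  Li's proof of (A) also
uses a reversible chain.  Virtanen~\cite{Vir} coupled chains on order
ideals, by means of Fishburn's inequality~\cite{Fis}, to prove a
conjecture of Chan and Pak and to reprove Stanley's
inequality~\cite{Sta81}.  The use of constant total rates to match the
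surplus moves of two chains appears in his work.  What we add is a
criterion for all rows and all log-concave weights on the size, and the
observation that cell transfer verifies its hypotheses in the absence of
any product formula.

\medskip
We give two further applications.  In a uniform standard Young tableau of
any skew shape, the number of entries at most $n$ in a given row is
log-concave, and the same holds in any {\it periodic poset}
(Theorem~\ref{thm:ext}).  For a uniform involution of any size, which is
the case $\beta=1$, the variables $\lambda_{2r}$ and
$\lfloor\lambda_r/2\rfloor$ are log-concave (Theorem~\ref{thm:inv}).  We
do not prove the conjecture of B\'ona, Lackner and Sagan~\cite{BLS} that
$\lambda_1$ itself is log-concave for involutions.  In the last section
we note that the fixed-size statement fails for $\beta<1$ and for
$\beta\geq5$.

\section{Log-concave sequences and Schur functions}\label{sec:prelim}

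\subsection{Log-concave sequences}
A sequence $(u_k)_{k\in\Z}$ of non-negative numbers is {\it log-concave}
if $u_ku_l\geq u_{k-1}u_{l+1}$ whenever $k\leq l$.  Equivalently, its
support is an interval on which the ratios $u_{k+1}/u_k$ weakly decrease.
Finite sequences are extended by zeros.  The first description shows that
log-concavity is preserved by termwise limits.  An integer random
variable is log-concave if its sequence of probabilities is.

\subsection{Schur functions and words}
The facts in this subsection can be found in~\cite[Chapter~7]{EC2}.  Put
$F_\lambda=f^\lambda/|\lambda|!$.  If $\lambda$ has at most $d$ rows and
$l_i=\lambda_i+d-i$, then
\begin{equation}\label{eq:frob}
F_\lambda=\frac{\prod_{i<j}(l_i-l_j)}{l_1!\,l_2!\cdots l_d!}.
\end{equation}
We need this formula only for part (2) of Theorem~\ref{thm:main} and in
Section~\ref{sec:other}.

The Pieri rules say that $h_js_\mu$ (resp.\ $e_js_\mu$) is the sum of the
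Schur functions $s_\lambda$ for which $\lambda/\mu$ is a horizontal
(resp.\ vertical) strip of size $j$.  The map $s_\lambda\mapsto F_\lambda$
is a ring homomorphism, and it sends $h_j$ and $e_j$ to $1/j!$.

The RS shape of a word depends only on the relative order of its letters,
ties included.  Its first row is the length of a longest weakly
increasing subsequence.  If $n$ letters are drawn independently from
$[q]=\{1,\ldots,q\}$ with probabilities $p=(p_1,\ldots,p_q)$, then the
shape equals $\lambda\vdash n$ with probability
\begin{equation}\label{eq:word}
f^\lambda s_\lambda(p)=n!\,F_\lambda\,s_\lambda(p).
\end{equation}
The number of involutions of shape $\lambda$ is $f^\lambda$.

\section{Periodic posets and cell transfer}\label{sec:ct}

\subsection{Periodic posets}
Fix $d\geq1$.  We call the elements of $[d]\times\Z$ {\it cells}, and we
call $\{i\}\times\Z$ the $i$-th {\it row}.

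\begin{definition}
A {\it periodic poset} $P$ is the partial order on $[d]\times\Z$
generated by an acyclic set of edges $c\to c'$, read as $c<c'$, each
marked {\it weak} or {\it strict}.  We require that every
$(i,s)\to(i,s+1)$ is an edge, and that the marked edges are invariant
under the translation $(i,s)\mapsto(i,s+1)$.
\end{definition}

A vector $x\in\Z^d$ is a {\it state} if $I(x)=\{(i,s)\mid s\leq x_i\}$ is
an order ideal of $P$.  We compare vectors coordinatewise, and write
$\wedge$ and $\vee$ for their minimum and maximum.  Let
$\ep_1,\ldots,\ep_d$ be the unit vectors and let $\one$ be their sum.
The set of states is closed under $\wedge$, $\vee$ and addition of
$\one$.  For states $\mu\leq\lambda$, the {\it skew shape} $\lambda/\mu$
is the finite convex subposet $I(\lambda)\setminus I(\mu)$.

\begin{example}\label{ex:young}
Take weak edges $(i,s)\to(i,s+1)$ and strict edges $(i,s)\to(i+1,s)$.  The
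states are the weakly decreasing vectors, and we recover the usual skew
shapes with $d$ rows.  We call this the {\it Young poset}.  More
generally, $Q\times\Z$ is a periodic poset for every finite poset $Q$.
\end{example}

\begin{lemma}\label{lem:path}
If $y\leq x$ are distinct states, then for some $i$ the vector $x-\ep_i$
is a state with $y\leq x-\ep_i$.
\end{lemma}

\begin{proof}
A maximal cell of $x/y$ is maximal in $I(x)$, because $I(y)$ is an ideal.
It therefore has the form $(i,x_i)$ and can be removed.
\end{proof}

\subsection{$P$-partitions}
Let $\PP$ be the set of positive integers.  A {\it $P$-partition of shape
$\lambda/\mu$} is a map $\sigma:\lambda/\mu\to\PP$ which weakly increases
along weak edges and strictly increases along strict edges.  Set
\[
K_{\lambda/\mu}=\sum_\sigma\prod_{c\in\lambda/\mu}t_{\sigma(c)},
\qquad
F_{\lambda/\mu}=\frac{e(\lambda/\mu)}{|\lambda/\mu|!},
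\]
where $e(\lambda/\mu)$ is the number of linear extensions.  Both are
defined to be zero unless $\mu$ and $\lambda$ are states with
$\mu\leq\lambda$.  Neither changes when $\one$ is added to both $\lambda$
and $\mu$.  In the Young poset, $K_{\lambda/0}=s_\lambda$ and
$F_{\lambda/0}=F_\lambda$.

The next theorem is a form of the cell transfer theorem of Lam and
Pylyavskyy~\cite{LP1,LP2}.  Our conventions for $\wedge$ and $\vee$
differ slightly from theirs, so we include a proof.  We phrase it in
terms of connected components, as in Sheffield's cluster
swapping~\cite{She}.  For $\mu=\rho$, the inequality for $F$ is
Fishburn's~\cite{Fis}.

\begin{theorem}[Cell transfer]\label{thm:ct}
Let $\lambda/\mu$ and $\nu/\rho$ be skew shapes.  Let $G$ denote either
$F$, or $K$ evaluated at a fixed finite list of non-negative numbers.
Then
\[
G_{\lambda/\mu}\,G_{\nu/\rho}\leq
G_{(\lambda\vee\nu)/(\mu\vee\rho)}\,
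G_{(\lambda\wedge\nu)/(\mu\wedge\rho)}.
\]
\end{theorem}

\begin{proof}
We first prove the inequality for $K$, coefficient by coefficient.
Extend a $P$-partition of shape $\lambda/\mu$ to all of $P$ by giving it
the value $0$ on $I(\mu)$ and the value $\infty$ outside $I(\lambda)$.
For a given edge, write $u\lhd v$ if $u<v$, or if $u=v$ and either the
edge is weak or $u\in\{0,\infty\}$.  Call a map
$\sigma:P\to\PP\cup\{0,\infty\}$ {\it admissible} if
$\sigma(c)\lhd\sigma(c')$ for each edge $c\to c'$.  The $P$-partitions of
a given shape are the admissible maps with prescribed sets
$\sigma^{-1}(0)$ and $\sigma^{-1}(\infty)$.

Let $\sigma$ and $\tau$ have shapes $\lambda/\mu$ and $\nu/\rho$, and put
$\alpha=\min(\sigma,\tau)$ and $\gamma=\max(\sigma,\tau)$.  Since $u'\leq
u\lhd v\leq v'$ implies $u'\lhd v'$, the maps $\alpha$ and $\gamma$ are
admissible.  Their shapes are $(\lambda\vee\nu)/(\mu\vee\rho)$ and
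$(\lambda\wedge\nu)/(\mu\wedge\rho)$.  Let $U$ be the finite set of cells
where $\alpha<\gamma$.  For $S\subset U$, let $(\alpha,\gamma)_S$ be the
pair obtained by exchanging the values of $\alpha$ and $\gamma$ on $S$.

Join $c,c'\in U$ if $c\to c'$ is an edge for which
$\gamma(c)\lhd\alpha(c')$ fails.  We claim that both maps in
$(\alpha,\gamma)_S$ are admissible if and only if $S$ is a union of
components of this graph.  An edge with both or neither of its ends in
$S$ imposes no condition.  Nor does an edge with an end outside $U$,
since an exchange at that end has no effect.  For any other edge $c\to
c'$ the conditions are $\alpha(c)\lhd\gamma(c')$, which always holds, and
$\gamma(c)\lhd\alpha(c')$.  This proves the claim.

Call $c\in U$ {\it pinned} if $\alpha(c)=0$ or $\gamma(c)=\infty$.  For
fixed $\alpha$ and $\gamma$, the shapes of $(\alpha,\gamma)_S$ determine
the set of pinned cells in $S$, and are determined by it.  Write
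$(\sigma,\tau)=(\alpha,\gamma)_S$, let $S'$ be the union of those
components in $S$ which have no pinned cell, and send $(\sigma,\tau)$ to
$(\alpha,\gamma)_{S'}$.  The image has the shapes of $(\alpha,\gamma)$
and the weight of $(\sigma,\tau)$.  It determines $\alpha$, $\gamma$ and
$S'$.  The original shapes then determine the pinned cells of $S$, and
hence $S\setminus S'$.  So the map is injective, and the inequality for
$K$ follows.

Let $n=|\lambda/\mu|+|\nu/\rho|$.  The coefficient of $t_1t_2\cdots t_n$
in $K_{\lambda/\mu}K_{\nu/\rho}$ counts the linear extensions of the
disjoint sum of the two shapes, so it equals
$n!\,F_{\lambda/\mu}F_{\nu/\rho}$.  The two shapes on the right also have
$n$ cells in total, and we obtain the inequality for $F$.
\end{proof}

\subsection{Transfer to a translate}

\begin{proposition}\label{prop:shift}
Let $G$ be as in Theorem~\ref{thm:ct} and let $h\geq0$ be an integer.
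Let $x,y,\mu,\lambda$ be states with $y\leq x+h\one$ and $y_i=x_i+h$.
Then
\begin{align}
G_{(y+\ep_i)/\mu}\,G_{x/\mu}&\leq G_{y/\mu}\,G_{(x+\ep_i)/\mu},
\label{eq:add}\\
G_{y/\mu}\,G_{(x-\ep_i)/\mu}&\leq G_{(y-\ep_i)/\mu}\,G_{x/\mu},
\label{eq:remove}\\
G_{\lambda/(y+\ep_i)}\,G_{\lambda/x}&\leq
G_{\lambda/y}\,G_{\lambda/(x+\ep_i)}.\label{eq:inner}
\end{align}
\end{proposition}

\begin{proof}
In each line we may assume that the left side is non-zero.  Write $\tilde
z=z+h\one$, translate the second shape on the left by $h\one$, and apply
Theorem~\ref{thm:ct}.  We have $\mu\leq\tilde\mu$,
$\lambda\leq\tilde\lambda$ and
\begin{align*}
(y+\ep_i)\wedge\tilde x&=y, & (y+\ep_i)\vee\tilde x&=\tilde x+\ep_i,\\
y\wedge(\tilde x-\ep_i)&=y-\ep_i, & y\vee(\tilde x-\ep_i)&=\tilde x.
\end{align*}
Thus $\wedge$ produces the first shape on the right, and $\vee$ produces
a translate of the second.
\end{proof}

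\section{Log-concavity at fixed size}\label{sec:crit}

Fix a periodic poset and a state $\mu$, and put
$|x|=\sum_i(x_i-\mu_i)$.  Let $X$ be a finite non-empty set of states
$x\geq\mu$ which contains, along with $x$, every state between $\mu$ and
$x$.  Let $L$ be the largest value of $|x|$ on $X$.  For $x,y\in X$ we
write
\[
y\preceq x\quad\text{if}\quad y\leq x+\one\ \text{ and }\ |y|\geq|x|.
\]
Note that the two inequalities point in opposite directions.

\begin{definition}\label{def:rates}
Let $m$ be a positive function on $X$.  A {\it system of rates} for $m$
consists of non-negative functions $a_i,b_i$ on $X$, for $i\in[d]$, with
the following properties.
\begin{itemize}
\item[(R1)] We have $a_i(x)>0$ if and only if $x+\ep_i\in X$, and
$b_i(x)>0$ if and only if $x-\ep_i\in X$.  If $x$ and $x+\ep_i$ lie in
$X$, then
\[
m(x)\,a_i(x)=m(x+\ep_i)\,b_i(x+\ep_i).
\]
\item[(R2)] The sums $\sum_ia_i(x)$ and $\sum_ib_i(x)$ depend only on
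$|x|$.
\item[(R3)] If $y\preceq x$ and $y_i=x_i+1$, then $a_i(y)\leq a_i(x)$ and
$b_i(y)\geq b_i(x)$.
\end{itemize}
\end{definition}

Fix a row $r$ and let $X_k=\{x\in X\mid x_r=k\}$.  By
Lemma~\ref{lem:path}, the integers $k$ with $X_k\neq\emptyset$ form an
interval starting at $\mu_r$.  For such $k$, let $\pi_k$ be the
probability measure on $X_k$ proportional to $m$.

\begin{proposition}\label{prop:couple}
Suppose that $m$ has a system of rates, and that $X_k$ and $X_{k+1}$ are
non-empty.  Then there is a probability measure on
\[
\Omega=\{(x,y)\in X_k\times X_{k+1}\mid y\preceq x\}
\]
whose marginals are $\pi_k$ and $\pi_{k+1}$.
\end{proposition}

\begin{proof}
Consider the continuous-time Markov chain on $X_k$ which, for each $i\neq
r$, moves from $x$ to $x+\ep_i$ at rate $a_i(x)$ and to $x-\ep_i$ at rate
$b_i(x)$.  By (R1) it is reversible with respect to $\pi_k$.  The set
$X_k$ is closed under $\wedge$, so it has a least element $z^k$.  By
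Lemma~\ref{lem:path}, every element of $X_k$ can be reduced to $z^k$ by
moves of the chain.  Hence the chain is irreducible and $\pi_k$ is its
only stationary distribution.  The same is true on $X_{k+1}$.

The state $z^{k+1}\wedge(z^k+\one)$ lies in $X_{k+1}$, so $z^{k+1}\leq
z^k+\one$.  A path of states from $z^{k+1}$ down to $\mu$ meets $X_k$, so
$z^k\leq z^{k+1}$.  Thus $(z^k,z^{k+1})\in\Omega$, and $\Omega$ is
non-empty.

We now construct a chain on $\Omega$ in which each coordinate moves at
the rates above.  Let $(x,y)\in\Omega$.  For $i\neq r$, add $\ep_i$ to
both $x$ and $y$ at rate $\min(a_i(x),a_i(y))$, and subtract it from both
at rate $\min(b_i(x),b_i(y))$.  These moves preserve $y-x$.  With the
notation $t^+=\max(t,0)$, the moves still to be supplied for $i\neq r$
are as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline Move & Rate & Change in $|y|-|x|$\\
\hline $x\to x+\ep_i$ & $u_i=(a_i(x)-a_i(y))^+$ & $-1$\\
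\hline $y\to y+\ep_i$ & $v_i=(a_i(y)-a_i(x))^+$ & $+1$\\
\hline $y\to y-\ep_i$ & $u'_i=(b_i(y)-b_i(x))^+$ & $-1$\\
\hline $x\to x-\ep_i$ & $v'_i=(b_i(x)-b_i(y))^+$ & $+1$\\
\hline
\end{tabular}
\end{center}
The first and third moves lower $y_i-x_i$.  The other two raise it by
one, but by (R3) they have positive rate only if $y_i\leq x_i$.  So all
four preserve the inequality $y\leq x+\one$.  If $|y|>|x|$, we perform
each of them alone at the listed rate, and we stay in $\Omega$.

Suppose that $|y|=|x|$.  Let $u,v,u',v'$ be the sums over $i\neq r$ of
the four listed rates.  Since $y_r=x_r+1$, properties (R2) and (R3) give
\[
v-u=a_r(x)-a_r(y)\geq0,\qquad v'-u'=b_r(y)-b_r(x)\geq0.
\]
If $v=0$ then $u=0$, and no additions remain to be supplied.  If $v>0$,
then for $i,j\neq r$ we move to $(x+\ep_i,y+\ep_j)$ at rate $u_iv_j/v$,
and for $j\neq r$ we move to $(x,y+\ep_j)$ at rate $v_j(1-u/v)$.
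Likewise, if $v'>0$ we move to $(x-\ep_j,y-\ep_i)$ at rate $u'_iv'_j/v'$
and to $(x-\ep_j,y)$ at rate $v'_j(1-u'/v')$.  Each move in the table then
has the required total rate.  No transition lowers $|y|-|x|$, and each
contains only one move that raises a coordinate of $y-x$.  So we again
stay in $\Omega$.

The chain on the finite set $\Omega$ has a stationary distribution.  The
rates at which one coordinate moves do not depend on the other, so the
marginals of this distribution are stationary for the chains on $X_k$ and
$X_{k+1}$.  They must be $\pi_k$ and $\pi_{k+1}$.
\end{proof}

\begin{theorem}\label{thm:crit}
Suppose that $m$ has a system of rates.  Let $\psi(0),\ldots,\psi(L)$ be
a log-concave sequence, and set
\[
W_k=\sum_{x\in X_k}\psi(|x|)\,m(x).
\]
\begin{enumerate}
\item The sequence $(W_k)$ is log-concave.
\item Let $c_k$, for $k>\mu_r$, be positive numbers such that
$b_r(y)/c_{y_r}\geq b_r(x)/c_{x_r}$ whenever $y\preceq x$ and
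$y_r-1=x_r>\mu_r$.  Then the sequence $W_k\prod_{\mu_r<l\leq k}c_l$ is
log-concave.
\end{enumerate}
\end{theorem}

\begin{proof}
By (R3), part (1) is the case $c_k=1$ of part (2), so we prove (2).

We may assume that $\psi$ is not identically zero.  If its support is
$[s,t]$, replace $\psi(n)$ by $\psi(s)\delta^{s-n}$ for $n<s$ and by
$\psi(t)\delta^{n-t}$ for $t<n\leq L$.  For small $\delta>0$ the new
sequence is log-concave, and it tends to $\psi$ as $\delta\to0$.  So we
may assume that $\psi$ is positive on $[0,L]$.

Put $\theta(n)=\psi(n+1)/\psi(n)$ for $n<L$ and $\theta(L)=0$.  Then
$\theta$ is weakly decreasing.  The functions $\theta(|x|)a_i(x)$ and
$b_i(x)$ form a system of rates for $\psi(|x|)m(x)$.  Indeed, (R1) and
(R2) are immediate, and (R3) holds because $y\preceq x$ includes the
condition $|y|\geq|x|$.  The $b_i$ have not changed, so we may assume
that $\psi=1$.

Let $\bar a_k$ and $\bar b_k$ be the expectations of $a_r$ and $b_r$
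under $\pi_k$.  Summing (R1) over the pairs $(x,x+\ep_r)\in X_k\times
X_{k+1}$ gives
\[
W_k\,\bar a_k=W_{k+1}\,\bar b_{k+1}.
\]
If $X_k$ and $X_{k+1}$ are non-empty, such a pair exists by
Lemma~\ref{lem:path}, so both sides are positive and
\begin{equation}\label{eq:ratio}
\frac{c_{k+1}W_{k+1}}{W_k}=\frac{\bar a_k}{\bar b_{k+1}/c_{k+1}}.
\end{equation}
Every $(x,y)\in\Omega$ has $y\preceq x$ and $y_r=x_r+1$.  Taking
expectations with respect to the measure of
Proposition~\ref{prop:couple}, we find that $\bar a_{k+1}\leq\bar a_k$,
and that $\bar b_{k+1}/c_{k+1}\geq\bar b_k/c_k$ when $k>\mu_r$.  Hence
(\ref{eq:ratio}) is weakly decreasing in $k$.
\end{proof}

To fix the size, take $\psi$ to be supported at a single point.

\begin{example}
Property (R2) cannot be dropped.  In the Young poset with $d=4$, let $X$
consist of the partitions of size at most $4$.  Take $m=1$, and let all
the non-zero rates equal $1$.  Then (R1) and (R3) hold.  But the numbers
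of partitions of $4$ with first row $1,2,3,4$ are $1,2,1,1$.
\end{example}

\section{Words and permutations}\label{sec:words}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with three reductions, each of which is a passage to the limit.
First, conditioning on $N\leq L$ preserves ultra log-concavity, so we may
assume that $N\leq L$ for some $L\geq1$.  Second, we may assume that the
alphabet is finite.  If it is not, replace each letter $w$ by
\[
\max\bigl(-M,\min(M,\lfloor Mw\rfloor/M)\bigr).
\]
For any given word this preserves the relative order of the letters once
$M$ is large, so the law of the shape converges as $M\to\infty$.  Third,
(\ref{eq:word}) is continuous in $p$.  So we may enlarge the alphabet to
$[q]$, for any $q$ at least its present size, and assume that
$p_1,\ldots,p_q$ are all positive.

For the rows it now suffices to prove (1) and (2) for $r\leq d$ when
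\begin{equation}\label{eq:cases}
q=d\qquad\text{or}\qquad L\leq d\leq q.
\end{equation}
(For (1) we are free to choose $d$ and $q$ large.)  In both cases the
shape has at most $d$ rows.  We work in the Young poset with $\mu=0$, and
let $X$ be the set of partitions with at most $d$ rows and at most $L$
boxes.  By (\ref{eq:word}), the shape equals $x\in X$ with probability
$\psi(|x|)m(x)$, where
\[
\psi(n)=n!\,\Prob(N=n),\qquad m(x)=F_x\,s_x(p)>0.
\]
The sequence $\psi$ is log-concave by hypothesis.  Define
\[
a_i(x)=\frac{s_{x+\ep_i}(p)}{s_x(p)}\quad\text{if }|x|<L,\qquad
b_i(x)=\frac{F_{x-\ep_i}}{F_x},
\]
and let $a_i(x)=0$ if $|x|=L$.  Terms indexed by vectors which are not
partitions are zero.

Both sides of the equation in (R1) equal $F_x\,s_{x+\ep_i}(p)$, and the
positivity conditions hold because $q\geq d$.  Removing the largest entry
of a standard tableau gives $\sum_ib_i(x)=|x|$.  For $|x|<L$, the Pieri
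rule gives $\sum_ia_i(x)=s_1(p)=1$; by (\ref{eq:cases}), no shape with
$d+1$ rows contributes.  This proves (R2).  For (R3), use
Proposition~\ref{prop:shift} with $h=1$.  The inequality for $b_i$ is
(\ref{eq:remove}) with $G=F$.  The inequality for $a_i$ is trivial if
$|y|=L$.  Otherwise $|x|\leq|y|<L$, and it is (\ref{eq:add}) with
$G=K(p)$.  Theorem~\ref{thm:crit}(1) now shows that each row is
log-concave.

For (2), let $y\preceq x$ and $y_r-1=x_r>0$.  Applying (\ref{eq:remove})
to $y$ and $x+\one$ with $h=0$, we obtain
\[
b_r(y)\geq\frac{F_{x+\one-\ep_r}}{F_{x+\one}}
=\frac{x_r+1+d-r}{x_r+d-r}\,b_r(x),
\]
where the equality follows from (\ref{eq:frob}).  So
Theorem~\ref{thm:crit}(2) applies with $c_k=k+d-r$, and
$(k+d-r)!\,\Prob(\lambda_r=k)$ is log-concave.

For the columns, take $L\leq d\leq q$ and exchange the marks ``weak'' and
``strict'' in the Young poset.  Then $K_{x/0}=s_{x'}$, where $x'$ is the
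conjugate of $x$.  Since $F_x=F_{x'}$, the conjugate shape equals $x$
with probability $\psi(|x|)F_x\,s_{x'}(p)$.  The argument for (1) applies
with $s_{x'}$ in place of $s_x$.
\end{proof}

\subsection{Consequences}
Take $N=d=n$ and letters with no atoms.

\begin{corollary}\label{cor:planch}
For $1\leq r\leq n$, let $A_k$ be the sum of $(f^\lambda)^2$ over the
partitions $\lambda\vdash n$ with $\lambda_r=k$.  Then $(A_k)$ has no
internal zeros, and for $k\geq1$
\[
A_k^2\geq\Bigl(1+\frac1{k+n-r}\Bigr)A_{k-1}\,A_{k+1}.
\]
\end{corollary}

\begin{example}
For $n=6$ and $r=2$ we have $(A_0,A_1,A_2,A_3)=(1,251,443,25)$.
\end{example}

The variance of an ultra log-concave random variable is at most its mean;
see~\cite{AMM}.  This gives the following bound, which is obtained
in~\cite{BKM} for uniform letters and Poisson length.

\begin{corollary}
Let $\lambda$ be the RS shape of a word of $n$ independent letters with
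any common distribution on $[d]$.  Then
$\Var(\lambda_r)\leq\E(\lambda_r)+d-r$ for $1\leq r\leq d$.
\end{corollary}

\section{Linear extensions}\label{sec:ext}

We regard a linear extension of a skew shape with $L$ cells as an
order-preserving bijection to $[L]$.

\begin{theorem}\label{thm:ext}
Let $\lambda/\mu$ be a skew shape with $L$ cells in a periodic poset, and
fix $0\leq n\leq L$ and a row $r$.  The number of linear extensions of
$\lambda/\mu$ which place exactly $k$ of the entries $1,\ldots,n$ in row
$r$ is log-concave in $k$.
\end{theorem}

\begin{proof}
Let $X$ be the set of states between $\mu$ and $\lambda$, and put
\[
m(x)=F_{x/\mu}\,F_{\lambda/x},\qquad
a_i(x)=\frac{F_{\lambda/(x+\ep_i)}}{F_{\lambda/x}},\qquad
b_i(x)=\frac{F_{(x-\ep_i)/\mu}}{F_{x/\mu}}.
\]
If $|x|=n$, then $n!\,(L-n)!\,m(x)$ counts the linear extensions in which
$1,\ldots,n$ occupy $x/\mu$.  Property (R1) is immediate.  Sorting the
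linear extensions of $\lambda/x$ by their first cell, and those of
$x/\mu$ by their last cell, gives $\sum_ia_i(x)=L-|x|$ and
$\sum_ib_i(x)=|x|$.  Property (R3) consists of (\ref{eq:inner}) and
(\ref{eq:remove}) with $G=F$ and $h=1$.  Now apply
Theorem~\ref{thm:crit}(1) with $\psi$ supported at $n$.
\end{proof}

\begin{example}
Among the $42$ standard tableaux of shape $(3,3,3)$, the numbers having
one, two and three of the entries $1,2,3$ in the first row are $5$, $32$
and $5$.  The theorem applies equally to three-dimensional Young
diagrams, and to the product of any finite poset with a chain.
\end{example}

\begin{remark}
Stanley's inequality~\cite{Sta81} says that the entry of a fixed cell is
log-concave, and it holds in every finite poset.  In
Theorem~\ref{thm:ext}, by contrast, a row cannot be replaced by an
arbitrary chain.  Take two disjoint chains with $2j$ elements each, and
let $C$ consist of the two middle elements of the first.  The
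probabilities that $C$ receives none, one or two of the entries
$1,\ldots,2j$ tend to $\frac12$, $0$ and $\frac12$ as $j\to\infty$.
\end{remark}

\section{Involutions}\label{sec:inv}

For the weight $F_\lambda$, the obvious rates $a_i=F_{x+\ep_i}/F_x$ and
$b_i\in\{0,1\}$ violate (R2), since $\sum_ib_i$ is the number of corners.
We avoid this by passing to two marginals of the shape.  Both are
classical consequences of the Pieri rules; compare~\cite{BR}.  Their
sizes are random, so here we need Theorem~\ref{thm:crit} with a general
$\psi$.

\begin{theorem}\label{thm:inv}
Let $\lambda$ be the RS shape of a uniformly random involution of $[n]$.
For all $n,r\geq1$, the random variables $\lfloor\lambda_r/2\rfloor$ and
$\lambda_{2r}$ are log-concave.
\end{theorem}

\begin{proof}
Take the Young poset with $d\geq\max(n,r)$ and $\mu=0$.  Let $X$ be the
set of partitions with at most $L=\lfloor n/2\rfloor$ boxes.  The
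sequence $\psi(s)=1/(n-2s)!$, for $0\leq s\leq L$, is log-concave.  In
both systems of rates below we set $a_i(x)=0$ when $|x|=L$.  As in the
proof of Theorem~\ref{thm:main}, this is compatible with (R3).

A partition $\lambda$ satisfies $\lfloor\lambda_i/2\rfloor=x_i$ for all
$i$ if and only if $\lambda/2x$ is a vertical strip.  By the Pieri rule,
the sum of $F_\lambda$ over such $\lambda\vdash n$ is $\psi(|x|)F_{2x}$.
Put
\[
m(x)=F_{2x},\qquad a_i(x)=\frac{F_{2x+\ep_i}}{F_{2x}},\qquad
b_i(x)=\frac{F_{2x-\ep_i}}{F_{2x}}.
\]
The vector $2x\pm\ep_i$ is a partition exactly when $x\pm\ep_i$ is, and
both sides of the equation in (R1) equal $F_{2x+\ep_i}$.  We have
$\sum_ib_i(x)=2|x|$, and the Pieri rule gives $\sum_ia_i(x)=1$ for
$|x|<L$.  Property (R3) follows from (\ref{eq:add}) and
(\ref{eq:remove}), applied to $2x$ and $2y$ with $G=F$ and $h=2$.  By
Theorem~\ref{thm:crit}(1), $\lfloor\lambda_r/2\rfloor$ is log-concave.

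Next let $\hat x=(x_1,x_1,x_2,x_2,\ldots,x_d,x_d)$, a state of the Young
poset with $2d$ rows.  A partition $\lambda\vdash n$ satisfies
$\lambda_{2i}=x_i$ for all $i$ if and only if $\lambda/\hat x$ is a
horizontal strip.  The sum of $F_\lambda$ over such $\lambda$ is
$\psi(|x|)F_{\hat x}$.  Put
\[
m(x)=F_{\hat x},\qquad
a_i(x)=\frac{F_{\hat x+\ep_{2i-1}}}{F_{\hat x}},\qquad
b_i(x)=\frac{F_{\hat x-\ep_{2i}}}{F_{\hat x}}.
\]
The vectors $\hat x+\ep_{2i-1}$ and $\hat x-\ep_{2i}$ are partitions
exactly when $x+\ep_i$ and $x-\ep_i$ are, respectively.  Both sides of the
equation in (R1) equal $F_{\hat x+\ep_{2i-1}}$.  Boxes can be added to
$\hat x$ only in odd rows and removed only from even rows, so the totals
are again $1$ and $2|x|$.  Property (R3) follows from (\ref{eq:add}) in
row $2i-1$ and (\ref{eq:remove}) in row $2i$, applied to $\hat x$ and
$\hat y$ with $G=F$ and $h=1$.  Hence $\lambda_{2r}$ is log-concave.
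\end{proof}

Let $i_{n,k}$ be the number of involutions of $[n]$ whose longest
increasing subsequence has length $k$.  The conjecture of~\cite{BLS} says
that $i_{n,k}$ is log-concave in $k$.  We obtain the version in which
neighboring terms are merged.

\begin{corollary}
For every $n$, the sequence $(i_{n,2k}+i_{n,2k+1})_{k\geq0}$ is
log-concave.
\end{corollary}

\begin{example}
For $n=6$, the numbers $i_{6,1},\ldots,i_{6,6}$ are $1,19,31,19,5,1$, and
the merged sequence is $1,50,24,1$.
\end{example}

\section{Other weights}\label{sec:other}

For a general exponent, the mixtures studied in~\cite{BKM} behave better
than the measures of fixed size.

\begin{proposition}
Suppose that $0<\beta<1$ or $\beta\geq5$.  For all large $n$, the first
row is not log-concave under the measure on partitions of $n$
proportional to $(f^\lambda)^\beta$.
\end{proposition}

\begin{proof}
For a fixed partition $\nu\vdash j$, formula (\ref{eq:frob}) gives
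$f^{(n-j,\nu)}\sim n^jF_\nu$ as $n\to\infty$.  The weight of the event
$\lambda_1=n-j$ is therefore asymptotic to $n^{\beta j}g_j$, where
$g_j=\sum_{\nu\vdash j}F_\nu^\beta$.  We have
\[
g_0=g_1=1,\qquad g_2=2^{1-\beta},\qquad g_3=3^{-\beta}+2\cdot6^{-\beta}.
\]
If $\beta<1$ then $g_1^2<g_0g_2$.  If $\beta\geq5$ then $(4/3)^\beta>4$,
so $g_2^2<g_1g_3$.
\end{proof}

\begin{problem}
For which $\beta\in[1,5)$ other than $2$ is every row log-concave, for
every $n$?
\end{problem}

By Theorem~\ref{thm:inv}, only the odd-numbered rows remain when
$\beta=1$.  For the weight $s_\lambda(p)\,s_\lambda(p')$, with two
arbitrary lists $p$ and $p'$ of $d$ positive numbers, cell transfer still
provides rates with properties (R1) and (R3).  Again it is (R2) that
fails.

\begin{problem}
Are the rows of a Schur measure log-concave after conditioning on the
size?
\end{problem}

\end{document}
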